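\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{MainThm}{Theorem}
\renewcommand{\theMainThm}{\Alph{MainThm}}
\theoremstyle{remark}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Exa}[equation]{Example}
\newtheorem{Rem}[equation]{Remark}

\newcommand{\cat}[1]{\mathscr{#1}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbB}{\mathbb{B}}
\newcommand{\Nil}{\mathfrak{R}}
\DeclareMathOperator{\Sm}{Sm}
\DeclareMathOperator{\Der}{D}
\DeclareMathOperator{\Idem}{IdemIdl}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\colim}{colim}

\title{Non-spatial smashing frames from rows and columns}
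\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of the theorem of Barthel and Heard that the frame of smashing ideals in the derived category of a commutative ring can fail to be spatial. It applies to all of their examples, and also to an integral domain.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The smashing ideals of a rigidly-compactly generated tensor triangulated category $\cat T$ form a frame $\Sm(\cat T)$, by a theorem of Balmer, Krause and Stevenson \cite{BKS20}. One would like to regard them as the open subsets of a space, and this is possible exactly when the frame is spatial. Balchin and Stevenson \cite{BS21} asked whether it always is, and Aoki \cite[Question 1.6]{Aok24} posed the question for the derived category $\Der(A)$ of a commutative ring. Barthel and Heard \cite{BH26} recently gave a negative answer, using the \emph{nil-Cantor rings} $\Nil_k(\bbB)$ attached to atomless Boolean algebras. This note gives a simpler proof of their theorem, together with a new example.

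\begin{MainThm}\label{main:A}
There are commutative rings $A$ for which $\Sm(\Der(A))$ is not spatial. One may take $A=\Nil_k(\bbB)$, for any nontrivial atomless Boolean algebra $\bbB$ and any nonzero commutative ring $k$. One may also take the monoid algebra $A=\bbZ[\bbN^{\bbN}]$, which is an integral domain.
\end{MainThm}

As in \cite{BH26}, we first pass to the frame $\Idem(A)$ of idempotent ideals of $A$, and then show that this frame has too few points. Each step receives a new and shorter proof.

The first step is \cite[Theorem B]{BH26}. There the smashing ideal attached to an idempotent ideal is obtained from the $\infty$-categorical reflection theorem of Ragimov and Schlank, and meets are computed with Postnikov towers. We write down a generator instead (Theorem~\ref{thm:embedding}).

\begin{MainThm}\label{main:B}
Let $A$ be a commutative ring. There is an injective frame homomorphism
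\[
\Phi\colon\Idem(A)\longrightarrow\Sm(\Der(A)),\qquad I\longmapsto{}^{\perp}\{M\mid I\cdot H_*(M)=0\},
\]
and each $\Phi(I)$ is generated, as a localizing subcategory, by one flat module.
\end{MainThm}

The generator is the colimit of an endomorphism of a free module. Its right orthogonal can be read off from a two-term resolution, and meets correspond to tensor products of generators.

For the second step, \cite{BH26} finds independent subalgebras of an atomless Boolean algebra by means of the classification of the countable ones. We replace this by the remark that every row of a matrix meets every column. The resulting criterion makes sense in any ring (Proposition~\ref{prop:points}).

\begin{MainThm}\label{main:C}
Let $S$ be a subset of a commutative ring $A$ such that each element of $S$ is a product of two elements of $S$. Then the ideals $(s\mid s\in S)$ and $(s^2\mid s\in S)$ are idempotent, and no point of $\Idem(A)$ separates them. If they are different, then $\Idem(A)$ is not spatial.
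\end{MainThm}

For the rings in Theorem~\ref{main:A}, the two ideals are visibly different. Apart from the fact that smashing ideals form a frame, the proof uses only the classical facts on Bousfield localization listed in Section~\ref{ssec:smashing}.

\subsection{Acknowledgements}
The two-step plan is that of Barthel and Heard. So is the idea of placing an element in two idempotent ideals with small product; our row and column ideals are an explicit version of the ideals in \cite[Section 5.2]{BH26}. The first nil-Cantor ring is due to Hebestreit and Scholze \cite{HS24}, who compared its maximal ideal with the image of that ideal under Frobenius. Building flat modules $F=IF$ as colimits of free modules is an idea of Quillen \cite{Qui96}. Further sources for the first step are given in Remark~\ref{rem:history}.

\section{Frames and smashing ideals}

\subsection{Frames}
A \emph{frame} is a complete lattice in which finite meets distribute over arbitrary joins, and \emph{frame homomorphisms} are the maps preserving these two operations. A \emph{point} of a frame $L$ is a homomorphism $p\colon L\to\{0<1\}$. It \emph{separates} $a$ and $b$ if $p(a)\ne p(b)$. The frame is \emph{spatial} if any two distinct elements are separated by a point.

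\begin{Exa}
Sums and products of idempotent ideals of a commutative ring $A$ are idempotent. If $K$ is idempotent and $K\subseteq I\cap J$, then $K=K^2\subseteq IJ$. Thus the idempotent ideals form a complete lattice $\Idem(A)$ with joins $\sum_\alpha I_\alpha$ and meets $IJ$. It is a frame because products distribute over sums.
\end{Exa}

\subsection{Smashing ideals}\label{ssec:smashing}
Fix a commutative ring $A$, and write $\otimes$ for the derived tensor product. Let $\Loc(X)$ be the localizing subcategory generated by $X\in\Der(A)$. Since $\Der(A)=\Loc(A)$, every localizing subcategory is a tensor ideal. Orthogonals are taken with respect to morphisms of all degrees, so that $\Loc(X)^\perp=\{X\}^\perp$. A subcategory is \emph{smashing} if it is the kernel of a coproduct-preserving Bousfield localization. We use three standard facts.

\begin{enumerate}
\item[(a)] For every object $X$, the subcategory $\Loc(X)$ is the kernel of a Bousfield localization \cite[Theorem 5.7]{AJS00}.
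\item[(b)] Let $\cat S$ be the kernel of a Bousfield localization. Then $\cat S={}^\perp(\cat S^\perp)$, and there is a triangle $e\to A\to f\to\Sigma e$ with $e\in\cat S$ and $f\in\cat S^\perp$. Moreover, $\cat S$ is smashing if and only if $\cat S^\perp$ is closed under coproducts \cite[Propositions 4.9.1 and 5.5.1]{Kra10}.
\item[(c)] The smashing ideals, ordered by inclusion, form a frame $\Sm(\Der(A))$ in which finite meets are intersections \cite[Theorem 5.5]{BKS20}.
\end{enumerate}

The following consequence is also well known.

\begin{Lem}\label{lem:meet}
If $\Loc(X)$ is smashing, then $\Loc(X)\cap\Loc(Y)=\Loc(X\otimes Y)$ for every $Y\in\Der(A)$.
\end{Lem}
\begin{proof}
The left side contains $X\otimes Y$, since it is an intersection of tensor ideals. Conversely, let $M$ belong to the left side, and take the triangle in (b) for $\cat S=\Loc(X)$. Both $\cat S$ and $\cat S^\perp$ are localizing, hence tensor ideals, so $f\otimes M\in\cat S\cap\cat S^\perp=0$. Therefore $M\cong e\otimes M$. This lies in $\Loc(X\otimes Y)$ because $e\in\Loc(X)$ and $M\in\Loc(Y)$.
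\end{proof}

\section{Idempotent ideals and flat generators}

\subsection{Telescopes}
For an ideal $I$ of $A$, put
\[
\cat L_I=\{M\in\Der(A)\mid I\cdot H_n(M)=0\text{ for all }n\in\bbZ\}.
\]

\begin{Def}
A \emph{telescope for $I$} is a module of the form
\[
T=\colim\bigl(P\xrightarrow{\varphi}P\xrightarrow{\varphi}P\xrightarrow{\varphi}\cdots\bigr),
\]
where $P$ is free, $\varphi(P)\subseteq IP$, and $\pi\varphi=\pi$ for some surjection $\pi\colon P\to I$. Being a filtered colimit of free modules, $T$ is flat.
\end{Def}

\begin{Lem}\label{lem:exist}
Every idempotent ideal has a telescope. If $T$ and $T'$ are telescopes for $I$ and $J$, then $T\otimes T'$ is a telescope for $IJ$.
\end{Lem}
\begin{proof}
Let $I=I^2$, and choose a surjection $\pi\colon P\to I$ with $P$ free. It maps $IP$ onto $I^2=I$. As $P$ is free, there is therefore a map $\varphi\colon P\to IP$ with $\pi\varphi=\pi$.

For the second claim, flatness shows that $T\otimes T'$ is the ordinary tensor product. This is the colimit of $\varphi\otimes\varphi'$ acting on the free module $P\otimes P'$. The image of $\varphi\otimes\varphi'$ lies in $IJ(P\otimes P')$, and $x\otimes y\mapsto\pi(x)\pi'(y)$ is the required surjection onto $IJ$.
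\end{proof}

\begin{Lem}\label{lem:perp}
If $T$ is a telescope for $I$, then $\Loc(T)^\perp=\cat L_I$.
\end{Lem}
\begin{proof}
There is an exact sequence
\[
0\longrightarrow\bigoplus_{\bbN}P\xrightarrow{\,1-\sigma\,}\bigoplus_{\bbN}P\longrightarrow T\longrightarrow0,
\]
where $\sigma$ maps each summand to the next one by $\varphi$. Let $M\in\cat L_I$. Every map $P\to H_n(M)$ vanishes on $IP$, hence on $\varphi(P)$. So $\sigma$ induces zero on
\[
\Hom_{\Der(A)}\Bigl(\Sigma^n\bigoplus_{\bbN}P,\,M\Bigr)=\prod_{\bbN}\Hom_A(P,H_n(M)),
\]
and $1-\sigma$ induces the identity. It follows that $\Hom_{\Der(A)}(\Sigma^nT,M)=0$ for all $n$.

Conversely, $\pi$ induces a map $T\to A$ with image $I$. Multiplication by any $a\in I$ therefore factors as $A\to T\to A$. Consequently, multiplication by $a$ on $H_n(M)=\Hom_{\Der(A)}(\Sigma^nA,M)$ factors through $\Hom_{\Der(A)}(\Sigma^nT,M)$, which vanishes when $M\in\Loc(T)^\perp$.
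\end{proof}

\subsection{The embedding}
For $I\in\Idem(A)$, put $\Phi(I)={}^\perp\cat L_I$.

\begin{Thm}\label{thm:embedding}
If $T$ is a telescope for $I$, then $\Phi(I)=\Loc(T)$, and this ideal is smashing. The map $\Phi\colon\Idem(A)\to\Sm(\Der(A))$ is an injective frame homomorphism.
\end{Thm}
\begin{proof}
The class $\cat L_I$ is closed under coproducts. By (a), (b) and Lemma~\ref{lem:perp}, the ideal $\Loc(T)$ is thus smashing and equal to $\Phi(I)$, and $\Phi(I)^\perp=\cat L_I$.

Lemmas~\ref{lem:meet} and~\ref{lem:exist} give $\Phi(I)\cap\Phi(J)=\Phi(IJ)$. Also $\Phi(A)=\Der(A)$, since $\cat L_A=0$. Hence $\Phi$ preserves finite meets.

By (b), a smashing ideal $\cat S$ contains $\Phi(I)$ if and only if $\cat S^\perp\subseteq\cat L_I$. As $\cat L_{\sum_\alpha I_\alpha}=\bigcap_\alpha\cat L_{I_\alpha}$, it contains $\Phi(\sum_\alpha I_\alpha)$ if and only if it contains every $\Phi(I_\alpha)$. Hence $\Phi$ preserves joins.

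Finally, if $\Phi(I)=\Phi(J)$, then $A/I\in\cat L_I=\cat L_J$, so $J\subseteq I$. Exchanging $I$ and $J$ gives equality.
\end{proof}

\begin{Rem}\label{rem:history}
The existence of these localizations was known before \cite{BH26}. Hebestreit and Scholze \cite{HS24} construct the corresponding idempotent algebras, and they credit Gabber and Ramero with the existence of both adjoints to the inclusion of $\cat L_I$. As explained in \cite{BH26}, the embedding also follows from work of Liang \cite{Lia26} that builds on \cite{HS24}. The use of telescopes to generate smashing ideals has a model in Keller's counterexample to the telescope conjecture \cite{Kel94}, where the generator is a flat idempotent ideal, and in Krause's theory of idempotent ideals of morphisms \cite{Kra05}.
\end{Rem}

\section{Rows and columns}

\subsection{Splitting sets}

\begin{Def}
A subset $S\subseteq A$ is \emph{splitting} if each element of $S$ is a product of two elements of $S$. In that case $S^{[2]}=\{s^2\mid s\in S\}$ is splitting too, and the ideals $(S^{[2]})\subseteq(S)$ generated by these sets are idempotent.
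\end{Def}

\begin{Lem}\label{lem:grid}
Let $S$ be splitting and let $s\in S$. There are idempotent ideals $R$ and $C$ with $s\in R\cap C$ and $RC\subseteq(S^{[2]})$.
\end{Lem}
\begin{proof}
Every element of $S$ is a product of four elements of $S$. Let $X_0$ be the $1\times1$ matrix with entry $s$. Obtain $X_{n+1}$ from $X_n$ by replacing each entry $t$ with a block
\[
\begin{pmatrix}a&b\\c&d\end{pmatrix},\qquad\text{where }a,b,c,d\in S\text{ and }abcd=t.
\]
By a \emph{row product} we mean the product of all entries in one row. Let $R_n$ be the ideal generated by the row products of $X_n$. Each row of $X_n$ is replaced by two rows of $X_{n+1}$, and its row product is the product of their two row products. Thus $R_n\subseteq R_{n+1}^2$, so $R=\bigcup_nR_n$ is an idempotent ideal containing $s$. Define $C_n$ and $C$ in the same way from the columns.

Any row and any column of $X_n$ share an entry $t\in S$, so $t^2$ divides the row product times the column product. Hence $RC=\bigcup_nR_nC_n\subseteq(S^{[2]})$.
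\end{proof}

\begin{Prop}\label{prop:points}
If $S$ is splitting, then no point of $\Idem(A)$ separates $(S)$ and $(S^{[2]})$.
\end{Prop}
\begin{proof}
Since $(S^{[2]})\subseteq(S)$, it suffices to show that a point $p$ vanishing on $(S^{[2]})$ also vanishes on $(S)$. Given $s\in S$, take $R$ and $C$ as in Lemma~\ref{lem:grid}. Then $p(R)\wedge p(C)=p(RC)=0$, so $s$ lies in an idempotent ideal $K_s$ with $p(K_s)=0$. Now $(S)\subseteq\sum_sK_s$, and $p$ vanishes on this sum because it preserves joins.
\end{proof}

\begin{Cor}\label{cor:criterion}
If $A$ has a splitting set $S$ with $(S)\ne(S^{[2]})$, then neither $\Idem(A)$ nor $\Sm(\Der(A))$ is spatial.
\end{Cor}
\begin{proof}
The first assertion is immediate. By Theorem~\ref{thm:embedding}, the images of $(S)$ and $(S^{[2]})$ under $\Phi$ are distinct. If a point $p$ separated them, then $p\circ\Phi$ would contradict Proposition~\ref{prop:points}.
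\end{proof}

\subsection{Examples}
Let $k$ be a nonzero commutative ring. The next two examples complete the proof of Theorem~\ref{main:A}.

\begin{Exa}[Nil-Cantor rings]\label{exa:nil}
Let $\bbB$ be a Boolean algebra with $0\ne1$. The ring $\Nil_k(\bbB)$ of \cite{BH26} has $k$-basis $\{e_b\mid b\in\bbB\}$, with $e_be_c=e_{b\vee c}$ if $b\wedge c=0$, and $e_be_c=0$ otherwise. Suppose that $\bbB$ is atomless, so that for each $b\neq0$ there is some $c$ with $0<c<b$. Then $e_b=e_ce_{b\wedge\neg c}$, and so $S=\{e_b\mid b\ne0\}$ is splitting. Its elements are nonzero and have square zero, so $(S)\ne0=(S^{[2]})$. By Corollary~\ref{cor:criterion}, the frame $\Sm(\Der(\Nil_k(\bbB)))$ is not spatial.
\end{Exa}

\begin{Exa}[An integral domain]
Let $A=k[\bbN^{\bbN}]$ be the monoid algebra of the additive monoid of all sequences of nonnegative integers. Its basis consists of the monomials $\prod_ix_i^{n_i}$, in which infinitely many exponents may be nonzero. Put
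\[
S=\Bigl\{\prod_{i\in U}x_i\Bigm|U\subseteq\bbN\text{ infinite}\Bigr\}.
\]
An infinite set is a disjoint union of two infinite sets, so $S$ is splitting. The ideal $(S^{[2]})$ is spanned by monomials having an exponent at least $2$, so it contains no element of $S$. By Corollary~\ref{cor:criterion}, the frame $\Sm(\Der(A))$ is not spatial. If $k$ is a domain, then so is $A$, as one sees from leading terms in the lexicographic order.
\end{Exa}

The finer statements in \cite{BH26} about nil-Cantor rings follow as well. The first is their Theorem C.

\begin{Cor}
Let $k$ be a field and $\bbB$ a nontrivial atomless Boolean algebra. Then $\Idem(\Nil_k(\bbB))$ has exactly one point and at least $|\bbB|$ elements.
\end{Cor}
\begin{proof}
With $S$ as in Example~\ref{exa:nil}, the ideal $(S)$ is nil and has quotient $k$, so it is the only maximal ideal. By Proposition~\ref{prop:points}, every point vanishes on $(S)$, and hence on all proper idempotent ideals. So the only candidate is the map sending the unit ideal to $1$ and all others to $0$. It is a point, because sums of proper ideals in a local ring are proper.

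For $b\in\bbB$, the splitting set $\{e_c\mid0\ne c\le b\}$ generates an idempotent ideal $I_b$. The identity $e_x=e_{x\wedge b}\,e_{x\wedge\neg b}$ shows that $I_b$ has basis $\{e_x\mid x\wedge b\ne0\}$. If $b\not\le b'$, then $e_{b\wedge\neg b'}$ lies in $I_b$ but not in $I_{b'}$. Thus the ideals $I_b$ are distinct.
\end{proof}

\begin{Rem}
Suppose that $S$ is splitting, that $(S)\ne0$, and that $s^N=0$ for a fixed $N$ and all $s\in S$. Repeated squaring gives a chain $(S)\supseteq(S^{[2]})\supseteq((S^{[2]})^{[2]})\supseteq\cdots$ that reaches $0$. One of its inclusions is strict, so Corollary~\ref{cor:criterion} applies. This covers the variants $\Nil^{(p)}(\bbB)$ of \cite[Section 5.3]{BH26}, which are colimits of truncated polynomial rings $k[x_a]/(x_a^p)$, with $a$ running through the atoms of a finite subalgebra of $\bbB$. For atomless $\bbB$, take $N=p$ and let $S$ consist of the products $\prod_{a\le b}x_a$ with $b\ne0$.
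\end{Rem}

\end{document}
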